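\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,booktabs,a4wide,cite}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rsun}{r_\text{sun}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\begin{center}
{\bf\LARGE Developing Neutrino Pictures:\\[2mm]
Exact Reconstruction and the Limit of Resolution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show how to recover an extended neutrino source from the electrons on which
its neutrinos scatter, and how many events this takes. The electron rate is a
weighted Radon transform in the centre-of-mass velocity, which we invert
explicitly. The neutrino spectrum need not be known and may vary across the
sky. For solar neutrinos and complete recoil data the inversion is a series
whose relative error after $n$ terms is at most $0.54^n$. A second series works
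above any detector threshold. We then prove that with a Gaussian angular
resolution $\sigma$ the smallest size resolvable with $N$ events scales as
$\sigma N^{-1/4}$, and not as the $\sigma N^{-1/2}$ used in earlier estimates.
For $\sigma=20^\circ$ we fix the coefficient to within a factor $1.7$. Telling
a ring as large as the sun from a point takes more than $10^8$ events, and
resolving the $^8$B production zone takes more than $10^{13}$.
\end{abstract}

\section{Introduction}

Neutrinos reach us straight from the place where they are made, so a picture of
the sun in neutrinos would show its burning core. At MeV energies the main
source of directional information is elastic scattering on electrons. The
detector records only the electron, however, and one event fixes neither the
energy nor the direction of the neutrino.

Davis~\cite{Davis} studied this problem numerically. He projected that
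500~kt\,yr of Super-Kamiokande data would confine $^8$B production to within
$0.22\,\rsun$. Lin, Nguyen, Spinrath, Van and Wang~\cite{Lin} developed a
general framework, modelled on Gondolo's treatment of directional dark matter
detection~\cite{Gondolo}. They related the double differential electron rate to
a flux which factorises into a spectrum and an image. They argued that the
image could be recovered by a Radon inversion if the spectrum is known, and
they asked whether a ring as large as the sun can be told from a point. Both
papers estimate the resolvable size as $\sigma/\sqrt N$. More recently the
production zone has been constrained through matter effects, without angular
information~\cite{Zaidel}.

Two basic questions remain. Ref.~\cite{Lin} gives no inversion formula, and we
will see that the standard ones do not apply to its transform. Also,
$\sigma/\sqrt N$ is the accuracy for the position of a source~\cite{Tomas},
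which need not be the accuracy for its size.

In this work we answer both questions. We reconstruct the full flux, as a
function of energy and direction, from the electron rate and the flavour
composition. We then derive a bound on the number of events which any analysis
needs to distinguish two pictures. It holds for every spectrum, and for the
size of a source a simple statistic comes within a factor of about eight of it.
In a Gaussian resolution model, the projection of Ref.~\cite{Davis} falls short
of this bound by a factor $10^6$ in exposure.

Several of our tools come from other fields. Quinto~\cite{Quinto} proved
uniqueness for Radon transforms with smooth, positive, rotation invariant
weights by reducing them to Volterra equations, and we use that method in
Sec.~\ref{sec:threshold}. Iterative inversion of weighted Radon transforms goes
back to Kunyansky~\cite{Kunyansky} and, in three dimensions, to
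Goncharov~\cite{Goncharov}. Their convergence criteria involve the whole
harmonic expansion of the weight. We use a different estimate, which is uniform
in the neutrino energy. Fourth-root scaling is known in optics as Rayleigh's
curse~\cite{Tsang,Zhou}, and bounds based on matching moments are standard for
Gaussian mixtures~\cite{Wu}. We derive an explicit version on the sphere which
includes the scattering kinematics.

The paper is organised as follows. Sec.~\ref{sec:frame} contains the two
inversion formulas. In Sec.~\ref{sec:simple} we compare a point and a ring in
an ideal detector, and in Sec.~\ref{sec:sun} we turn to the sun.
Sec.~\ref{sec:errors} includes experimental errors and gives the resolution
limit. We conclude in Sec.~\ref{sec:summary}. The proofs are completed in three
appendices.

\section{Theoretical Framework}
\label{sec:frame}

\subsection{The Rate as a Weighted Radon Transform}

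As in Ref.~\cite{Lin}, we work at tree level with free electrons at rest. A
neutrino of energy $E$ and direction $\hat n$ produces an electron of kinetic
energy $T$ and direction $\hat q$ with
\begin{equation}
\cos\theta_\text{sc}=\hat n\cdot\hat q=\frac vu\;,\qquad
u\equiv\frac{E}{E+m_e}\;,\qquad v\equiv\sqrt{\frac{T}{T+2m_e}}\;.
\label{eq:kin}
\end{equation}
The cross section is~\cite{Marciano}
\begin{equation}
\frac{\dd\sigma}{\dd T}=\frac{2G_F^2m_e}{\pi}\,W\;,\qquad
W=A+B\Big(1-\frac TE\Big)^2-C\,\frac{m_eT}{E^2}\;.
\end{equation}
Here $A$, $B$ and $C$ are the averages of $g_L^2$, $g_R^2$ and $g_Lg_R$ over
the flavour composition, which we take as known. We have $g_R=s_W^2$ and
$g_L=s_W^2\pm\frac12$, with the upper sign for $\nu_e$ and the lower one for
$\nu_{\mu,\tau}$. For antineutrinos $g_L$ and $g_R$ are exchanged.

For a flux $\Phi(E,\hat n)$ per energy and solid angle, the rate per detector
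mass is
\begin{equation}
\Gamma(v,\hat q)\equiv\frac{\dd R}{\dd T\,\dd\Omega_q}
=\frac{\kappa}{2\pi}\int\dd E\,\dd\Omega_n\,\Phi\,W\,
\delta\Big(\hat n\cdot\hat q-\frac vu\Big)\;,\qquad
\kappa=\frac{2G_F^2m_e}{\pi}\frac{N_e}{M_D}\;,
\label{eq:rate}
\end{equation}
where $N_e$ is the number of electrons in the detector mass $M_D$. This is the
key formula of Ref.~\cite{Lin} without the factorisation of $\Phi$. There it is
rewritten as an integral over the neutrino momentum $\vec p$. The constraint
then reads $\vec p\cdot\hat q=v(|\vec p\,|+m_e)$, which is one sheet of a
hyperboloid and not a plane. In addition, the integrand depends on $T$. The
usual Radon inversion can therefore not be used.

The first obstacle disappears in terms of the centre-of-mass velocity
\begin{equation}
\vec x=\frac{\vec p}{E+m_e}=u\,\hat n\;,\qquad|\vec x|<1\;,
\end{equation}
because eq.~\eqref{eq:kin} is exactly the plane $\vec x\cdot\hat q=v$. For the
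second obstacle we introduce $\tau(v)=v^2/(1-v^2)$. Then $T=2m_e\tau(v)$, and
the largest recoil energy is $T_\text{max}=2m_e\tau(u)$. With
\begin{equation}
\xi=\frac{T}{T_\text{max}}=\frac{\tau(v)}{\tau(u)}\;,\qquad
\eta=\frac{T_\text{max}}{E}=\frac{2E}{2E+m_e}\;,
\end{equation}
we have $T/E=\eta\xi$ and $m_eT/E^2=2(1-\eta)\xi$. Hence
\begin{equation}
W=W_0\,(1-a\,\xi+b\,\xi^2)\;,\quad W_0=A+B\;,\quad
a=\frac{2B\eta+2C(1-\eta)}{W_0}\;,\quad b=\frac{B\eta^2}{W_0}\;.
\label{eq:ab}
\end{equation}
The coefficients $a$ and $b$ do not depend on the electron variables. We define
\begin{align}
f(\vec x)&=\frac{\kappa}{2\pi}\,W_0\,\frac{(E+m_e)^3}{m_eE}\,\Phi(E,\hat n)\;,\\
\cR_kF(v,\hat q)&=\int\dd^3x\left[\frac{\tau(v)}{\tau(|\vec x|)}\right]^k
F(\vec x)\,\delta(\vec x\cdot\hat q-v)\;.
\label{eq:Rk}
\end{align}
Using $\dd E=m_e\,\dd u/(1-u)^2$, eq.~\eqref{eq:rate} becomes
\begin{equation}
\Gamma=\cR_0f-\cR_1(af)+\cR_2(bf)\;.
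\label{eq:key}
\end{equation}
The operator $\cR_0$ is the ordinary Radon transform. The equation extends to
negative $v$ through $\Gamma(-v,-\hat q)=\Gamma(v,\hat q)$.

\subsection{Reconstruction from Complete Data}
\label{sec:complete}

Let $\|F\|$ be the $L^2$ norm on the unit ball. The norm $\|f\|$ is finite if
$\int\dd E\,\dd\Omega\,(E+m_e)^2\Phi^2$ is finite. For the data we use
\begin{equation}
\|g\|_H^2=\frac1{8\pi^2}\int\dd\Omega_q\int\dd v\,|\partial_vg|^2\;.
\end{equation}
Plancherel's formula for the Radon transform states that
$\|\cR_0F\|_H=\|F\|$~\cite{Natterer}. The adjoint of $\cR_0$ is the filtered
back-projection
\begin{equation}
\cB g(\vec x)=-\frac1{8\pi^2}\int\dd\Omega_q\,
(\partial_v^2g)(\vec x\cdot\hat q,\hat q)\;,\qquad|\vec x|<1\;,
\end{equation}
so that $\cB\cR_0=1$ and $\|\cB g\|\le\|g\|_H$.

The central step is the estimate
\begin{equation}
\|\cR_kF\|_H\le\|F\|\qquad(k=1,2)\;,
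\label{eq:contract}
\end{equation}
which we prove in App.~\ref{app:contract}. It holds although both $\tau(v)$ and
$1/\tau(|\vec x|)$ are unbounded. Now set
\begin{equation}
KF=\cB\big[\cR_1(aF)-\cR_2(bF)\big]\;,\qquad\rho=\sup|a|+\sup b\;.
\end{equation}
Eq.~\eqref{eq:contract} gives $\|K\|\le\rho$, and eq.~\eqref{eq:key} gives
$\cB\Gamma=(1-K)f$. This proves our first result. \textit{If $\rho<1$, every
flux with finite $\|f\|$ is recovered from the electron rate by}
\begin{equation}
f=\sum_{j=0}^\infty K^j\,\cB\,\Gamma\;,\qquad
\Big\|f-\sum_{j=0}^{n-1}K^j\,\cB\,\Gamma\Big\|=\|K^nf\|\le\rho^n\|f\|\;.
\label{eq:inv}
\end{equation}
An error $\delta\Gamma$ in the data changes the result by at most
$\|\delta\Gamma\|_H/(1-\rho)$. The triangle inequality applied to
eq.~\eqref{eq:key} also gives
\begin{equation}
(1-\rho)\|f\|\le\|\Gamma\|_H\le(1+\rho)\|f\|\;.
\label{eq:stab}
\end{equation}
So the scattering smooths the flux by exactly one derivative.

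The spectrum is an output of eq.~\eqref{eq:inv}, and no upper limit on $E$ is
needed. Since $a$ and $b$ enter only through their suprema, the flavour
composition may be an arbitrary measurable function of energy and direction. We
show in Sec.~\ref{sec:sun} that $\rho<1$ for solar neutrinos.

\subsection{Reconstruction above a Threshold}
\label{sec:threshold}

Suppose now that only $v>v_\text{thr}>0$ is recorded. We allow $\Phi$ to be any
finite measure with bounded energies, which includes lines, points and rings.
The flavour composition may depend on $E$ but not on $\hat n$. We write
$W=W(u,v)$ and assume that the forward value
\begin{equation}
W(u,u)=\big\langle[g_L-g_R(1-\eta)]^2\big\rangle
\end{equation}
stays away from zero. In the Standard Model it vanishes only for a pure
$\bar\nu_e$ flux at $E=m_e/(4s_W^2)\approx0.55$~MeV, the known dynamical
zero~\cite{Segura}. No condition on $\rho$ is imposed.

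Let $\Gamma_{\ell m}$ and $\Phi_{\ell m}$ be the spherical harmonic
coefficients, and define
\begin{gather}
\psi_{\ell m}(u)\,\dd u=\kappa\,W(u,u)\,\Phi_{\ell m}(E)\,\dd E\;,\qquad
k_\ell(u,v)=\frac{W(u,v)}{W(u,u)}\,P_\ell\Big(\frac vu\Big)\;,\\
(V_\ell\psi)(v)=\int_{u>v}\dd u\;\partial_vk_\ell(u,v)\,\psi(u)\;.
\end{gather}
In App.~\ref{app:volterra} we prove our second result. \textit{For every
$\ell,m$ the series}
\begin{equation}
\psi_{\ell m}=-\sum_{j=0}^\infty V_\ell^{\,j}\,\partial_v\Gamma_{\ell m}
\label{eq:volt}
\end{equation}
\textit{converges above $v_\text{thr}$ and uses only data above $v_\text{thr}$.}
The flux is thus determined for all $E>m_ev_\text{thr}/(1-v_\text{thr})$. This
range cannot be enlarged, because neutrinos of lower energy give no event above
threshold.

A threshold does cost stability. We show in the same appendix that fine angular
structure in a smooth spectrum is then suppressed faster than any power of
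$\ell$. This leads us to the question of statistics.

\section{A Simplified Example: Point vs.\ Ring Source}
\label{sec:simple}

From now on we compare two pictures which are axially symmetric about $\hat z$.
They have the same total flux, spectrum $\epsilon(E)$ and flavour composition.
We define the size $s$ of a picture by
\begin{equation}
s^2=\langle y\rangle\;,\qquad
y=|\hat n-\hat z|^2=2(1-\cos\theta_\nu)\approx\theta_\nu^2\;.
\end{equation}
Let $N_*$ be the smallest expected number of signal events for which some test
rejects the first picture with probability at most $5\%$ when it is true, and
at least $50\%$ when the second is true. This corresponds to the usual median
sensitivity at $95\%$~C.L.

Consider first a point and a ring of size $s$, seen by a detector with perfect
resolution and a threshold $v_\text{thr}>0$. We take a fixed mixture of
neutrino flavours. Above threshold, let the spectrum be
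\begin{equation}
\epsilon(E)=(Q-E)^\alpha\,h(E)\quad\text{for }E<Q\;,
\end{equation}
and zero beyond $Q$. The function $h$ is positive and twice continuously
differentiable on the closed energy interval. We prove in App.~\ref{app:ideal}
that, as $s\to0$ and up to constant factors in both directions,
\begin{equation}
N_*\asymp\begin{cases}s^{-(\alpha+1)}&\text{for }0\le\alpha<3\;,\\
s^{-4}&\text{for }\alpha>3\;.\end{cases}
\label{eq:ideal}
\end{equation}

Ref.~\cite{Lin} found that the largest relative difference between point and
ring lies at the kinematic edge, where the rate is low. Eq.~\eqref{eq:ideal}
says when this edge is useful. For $\alpha<3$, counting the events beyond it
already achieves the best scaling. For a softer endpoint the edge brings no
gain, and even an ideal detector resolves only $s\propto N^{-1/4}$. For a
monochromatic source, on the other hand, one ideal event suffices, since a ring
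violates $\hat z\cdot\hat q=v/u$ with probability one.

\section{Neutrino Pictures of the Sun}
\label{sec:sun}

For an electron neutrino fraction $P_{ee}$ and $s_W^2=0.231$ we have
\begin{equation}
B=0.05336\;,\qquad W_0=0.12572+0.462\,P_{ee}\;,\qquad
C=-0.06214+0.231\,P_{ee}\;.
\end{equation}
Eq.~\eqref{eq:ab} implies $|a|\le2\max(B,|C|)/W_0$ and $b\le B/W_0$ at all
energies. Both $B/W_0$ and $C/W_0$ are monotonic in $P_{ee}$, so it is enough
to check the ends of an interval. We find
\begin{equation}
\rho\le\begin{cases}
0.54&\text{for }P_{ee}=0.37\text{, the value used in Ref.~\cite{Lin}}\;,\\
0.78&\text{for any function }0.3\le P_{ee}(E,\hat n)\le1\;,\\
0.94&\text{for any function }0.1\le P_{ee}(E,\hat n)\le1\;.
\end{cases}
\end{equation}
In the first case eight terms of eq.~\eqref{eq:inv} give the flux to better
than $1\%$, and the constant $1/(1-\rho)$ in the error bound is below $2.2$.
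The last case leaves ample room for matter effects in the sun and the earth.
With a threshold of $T=3.5$~MeV, i.e.\ $v_\text{thr}=0.8798$,
eq.~\eqref{eq:volt} gives the flux above $3.74$~MeV. Overlapping components
such as $^8$B and hep neutrinos may have different images.

The sun is a very small target, though. Its angular radius is
$\theta_\text{sun}=4.655\times10^{-3}$. A spherical production zone with
root-mean-square radius $r$ has, to leading order in $\theta_\text{sun}$,
\begin{equation}
s^2=\frac23\,\frac{r^2}{\rsun^2}\,\theta_\text{sun}^2\;.
\end{equation}
The $^8$B profile adopted in Ref.~\cite{Davis} has mean $0.05\,\rsun$ and
standard deviation $0.025\,\rsun$. We round this up to $r=0.06\,\rsun$, which
gives $s=0.013^\circ$.

\section{Impact of Experimental Uncertainties}
\label{sec:errors}

We describe the measured direction $\hat q_d$ by the standard Gaussian on the
sphere, the von Mises--Fisher distribution
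\begin{equation}
D_\beta(\hat q_d\cdot\hat q)=\frac{e^{\beta\,\hat q_d\cdot\hat q}}{4\pi\,i_0(\beta)}\;,
\qquad\beta=\frac1{\sigma^2}\;,
\label{eq:vmf}
\end{equation}
where $i_\ell$ are the modified spherical Bessel functions. It agrees with the
error model of Ref.~\cite{Lin} at leading order in the angle. It multiplies the
multipole $\ell$ by $d_\ell=i_\ell(\beta)/i_0(\beta)$, and $0<d_\ell\le1$.

Such errors do not destroy uniqueness, even together with a Gaussian energy
smearing of fixed width. Each smeared multipole is then the Gaussian
convolution of the compactly supported function $d_\ell\Gamma_{\ell m}$. It is
analytic in the measured energy, so any energy window determines it everywhere.
A Gaussian convolution is injective, and eq.~\eqref{eq:volt} then gives the
flux. What the errors do limit is the resolution at finite statistics.

\subsection{A Bound for Any Analysis}

We assume that the electron direction is smeared by eq.~\eqref{eq:vmf} with a
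width of at least $\sigma$. The width may depend on the energy and fluctuate
from event to event. Further smearing in angle and energy, direction
independent efficiencies and arbitrary backgrounds are all allowed.

Let the two pictures have sizes $s_0$ and $s_1$ and lie within
$y\le y_\text{max}\le1$. Let $\Delta\langle\,\cdot\,\rangle$ be the difference
of their averages. In App.~\ref{app:bound} we prove our main statistical
result. \textit{For every spectrum and every test,}
\begin{equation}
\frac{1.66}{N_*}\le e^{\beta s_0^2/2}\sum_{i,j\ge0}
\frac{\beta^{2i+j}}{4^{i+j}\,(i!)^2\,j!}
\Big[\Delta\big\langle(y-\tfrac14y^2)^i\,y^j\big\rangle\Big]^2\;.
\label{eq:master}
\end{equation}
No expansion in the source size or in $1/N$ is involved. We abbreviate
\begin{equation}
\gamma=\frac{\beta^2+\beta}{4}\;,\qquad
\zeta=\frac{\beta\,y_\text{max}}2+\gamma\,y_\text{max}^2\;.
\end{equation}
With $s=\max(s_0,s_1)$, eq.~\eqref{eq:master} implies
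\begin{equation}
N_*\ge\frac{1.66\,e^{-\zeta}}{\gamma\,s^4}
=\frac{6.64\,e^{-\zeta}}{1+\sigma^2}\Big(\frac\sigma s\Big)^4\;.
\label{eq:size}
\end{equation}
If the pictures share the moments $\langle y^n\rangle$ for all $n<k$, it
implies
\begin{equation}
N_*\ge\frac{1.66\,e^{-\zeta}}{y_\text{max}^{2k}}
\left[\frac{\gamma^k}{k!}+\sum_{n=1}^{k-1}\frac{(2\gamma)^n}{n!}\right]^{-1}\;.
\label{eq:shape}
\end{equation}
The bound thus grows by four more inverse powers of the source radius for each
further radial moment.

The reason for the fourth power is simple. A displacement of the source changes
the electron distribution at first order in the angle. In a symmetric source
the first order cancels, and the change is of order $s^2/\sigma^2$. This is the
quantity which has to exceed $1/\sqrt N$. Eq.~\eqref{eq:size} also holds for
lines such as pep, so their advantage in an ideal detector is lost.

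\subsection{Consequences for Water Cherenkov Detectors}

We take $\sigma=20^\circ$ as in Ref.~\cite{Lin}. Then $\beta=8.207$ and
$\gamma=18.89$, and $\zeta<10^{-4}$ for any source inside the solar disc.

The bound is nearly attained by the sample mean of $\hat q_d\cdot\hat z$. In
App.~\ref{app:mean} we evaluate this statistic for a point against a small
extended source. We assume a known spectrum, smearing by eq.~\eqref{eq:vmf}
alone, no background, and true recoil energies above $3.5$~MeV. Together with
eq.~\eqref{eq:size} this gives, for small $s$ in radians,
\begin{equation}
\frac{0.087}{s^4}\le N_*\le\frac{0.70}{s^4}\;.
\label{eq:two}
\end{equation}
The smallest size resolvable with $N$ events therefore lies between
$31^\circ N^{-1/4}$ and $53^\circ N^{-1/4}$.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
Comparison & $s$ & Events & Exposure [kt\,yr]\\
\midrule
Point vs.\ ring of solar radius & $0.267^\circ$ & $>1.8\times10^{8}$ & $>7\times10^{5}$\\
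$r=0.22\,\rsun$ vs.\ any smaller zone & $0.048^\circ$ & $>1.7\times10^{11}$ & $>7\times10^{8}$\\
Point vs.\ $^8$B zone, $r=0.06\,\rsun$ & $0.013^\circ$ & $>3\times10^{13}$ & $>1\times10^{11}$\\
Two solar pictures of equal size & any & $>3\times10^{16}$ & $>1\times10^{14}$\\
\bottomrule
\end{tabular}
\caption{Lower bounds for $\sigma=20^\circ$. The first three rows follow from
eq.~\eqref{eq:size} and the last from eq.~\eqref{eq:shape} with $k=2$.
Exposures assume 15 signal events per day in 22.5~kt~\cite{Davis}.}
\label{tab}
\end{table}

Table~\ref{tab} lists the consequences for the sun. The first row answers the
guiding question of Ref.~\cite{Lin}. A somewhat better resolution does not
change the picture. For $\beta=12.25$, which corresponds to $68\%$ containment
within $25^\circ$~\cite{Hajjar}, the first three bounds drop by a factor of
about two.

The second row is the measurement projected in Ref.~\cite{Davis} for
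500~kt\,yr, or $1.2\times10^5$ events. It needs at least $10^6$ times more. By
eq.~\eqref{eq:size}, such a sample cannot even distinguish a point from a ring
of radius $1.6^\circ$, six times that of the sun. Ref.~\cite{Davis} uses a
Landau-shaped response, which our assumptions do not cover literally. However,
eq.~\eqref{eq:size} excludes the projection for every response which includes a
Gaussian smearing wider than $0.6^\circ$. The widths quoted in that paper are
$20^\circ$ to $30^\circ$.

These limits concern directional information. They do not restrict methods
which use the dependence of the survival probability on the production
radius~\cite{Zaidel}.

\section{Summary and Conclusions}
\label{sec:summary}

We have shown that the electron rate is a weighted Radon transform in the
variable $\vec p/(E+m_e)$, and we have given two explicit inversions. The first
needs all recoil energies. It is stable and converges geometrically for solar
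neutrinos. The second works above any threshold and for any energy dependent
flavour composition, away from the dynamical zero of $\bar\nu_e$. Neither
requires a known spectrum or a factorised flux.

We have also determined the statistics which such a picture needs. In an ideal
detector with a threshold, the scaling is set by the endpoint of the spectrum.
With Gaussian angular errors, the resolvable size is bounded below by a
constant times $\sigma N^{-1/4}$ for every spectrum, and this scaling is
attained. Halving $\sigma$ lowers the bound as much as a sixteenfold exposure.
The solar core is therefore out of reach for water Cherenkov detectors with
resolutions of tens of degrees. Larger sources, or detectors with much better
tracking, are the natural applications of the inversion formulas. For
low-energy recoils, atomic binding and radiative corrections would then have to
be included.

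\appendix

\section{Details on the Reconstruction Formulas}

\subsection{The Estimate for $\cR_k$}
\label{app:contract}

Let $\omega=\tau^k$. On $(-1,1)$ this is a power series in $v^2$ with
non-negative coefficients and $\omega(0)=0$. Hence $\omega\ge0$,
$\omega''\ge0$, and $\omega$ increases with $|v|$.

Take first a smooth $F$ with compact support in $0<|\vec x|<1$. Put
$G=F/\omega(|\vec x|)$ and $g=\cR_0G$, so that $\cR_kF=\omega(v)\,g$. At fixed
$\hat q$, the function $g$ is smooth and compactly supported in $(-1,1)$.
Integrating the cross term by parts gives
\begin{equation}
\int\dd v\,|\partial_v(\omega g)|^2
=\int\dd v\,\big(\omega^2|\partial_vg|^2-\omega\,\omega''|g|^2\big)
\le\int\dd v\,\omega^2|\partial_vg|^2\;.
\label{eq:step1}
\end{equation}
A plane with $|v|>r$ does not meet the ball $|\vec x|\le r$. For such $v$ we
may therefore set $G$ to zero in that ball without changing $g$. Plancherel's
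formula for the truncated function gives
\begin{equation}
\frac1{8\pi^2}\int\dd\Omega_q\int_{|v|>r}\dd v\,|\partial_vg|^2
\le\int_{|\vec x|>r}\dd^3x\,|G|^2\;.
\end{equation}
We multiply by $\dd\omega^2(r)/\dd r\ge0$ and integrate over $0<r<1$. The
result is
\begin{equation}
\frac1{8\pi^2}\int\dd\Omega_q\int\dd v\,\omega^2|\partial_vg|^2
\le\int\dd^3x\,\omega(|\vec x|)^2|G|^2=\|F\|^2\;.
\end{equation}
With eq.~\eqref{eq:step1} this is eq.~\eqref{eq:contract}.

The functions $F$ used here are dense in $L^2$ of the ball. The weight in
eq.~\eqref{eq:Rk} lies in $[0,1]$ on the plane of integration, so $\cR_k$ is
also continuous from $L^1$ to $L^1$. Its continuous extension to $L^2$ is thus
still given by eq.~\eqref{eq:Rk}, and the estimate holds for all $F\in L^2$.

\subsection{The Multipole Series}
\label{app:volterra}

The Funk--Hecke formula reads
$\int\dd\Omega_q\,Y_{\ell m}^*(\hat q)\,\delta(\hat n\cdot\hat q-c)
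=2\pi P_\ell(c)\,Y_{\ell m}^*(\hat n)$ for $|c|<1$. Applied to
eq.~\eqref{eq:rate} it gives
\begin{equation}
\Gamma_{\ell m}(v)=\int_{u>v}\dd u\;k_\ell(u,v)\,\psi_{\ell m}(u)\;.
\label{eq:FH}
\end{equation}
Since $k_\ell(u,u)=1$, we can write
$k_\ell(u,v)=1-\int_v^u\dd v'\,\partial_{v'}k_\ell(u,v')$. Exchanging the
integrations yields, as an identity of measures,
\begin{equation}
-\partial_v\Gamma_{\ell m}=(1-V_\ell)\,\psi_{\ell m}\;.
\end{equation}
By our assumptions $|\partial_vk_\ell|$ has a finite bound $M_\ell$ on
$v_\text{thr}\le v\le u\le u_\text{max}<1$, where $u_\text{max}$ belongs to the
highest energy. Let $\|\psi\|_1$ be the total variation on this range.
Induction on $j\ge1$ gives
\begin{equation}
|V_\ell^{\,j}\psi(v)|\le M_\ell^j\,\frac{(u_\text{max}-v)^{j-1}}{(j-1)!}\,\|\psi\|_1\;,
\qquad\|V_\ell^{\,j}\psi\|_1\le\frac{M_\ell^j}{j!}\,\|\psi\|_1\;.
\end{equation}
So $\sum_jV_\ell^{\,j}$ converges and inverts $1-V_\ell$, which proves
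eq.~\eqref{eq:volt}. A finite measure is determined by its multipoles.

To see the loss of stability, take a constant flavour composition and a
perturbation $\Phi=\epsilon(E)Y_{\ell m}(\hat n)$ with $\epsilon$ smooth and
compactly supported. Changing to $c=v/u$ turns eq.~\eqref{eq:FH} into
$\int_{-1}^1\dd c\,G(v,c)P_\ell(c)$. The function $G$ is independent of $\ell$
and smooth for $v\ge v_\text{thr}$. Repeated integration by parts with the
Legendre operator $\partial_c(1-c^2)\partial_c$ shows that $\Gamma_{\ell m}$
and $\partial_v\Gamma_{\ell m}$ fall faster than any power of $\ell$, while
$\|f\|$ stays fixed. The lower bound in eq.~\eqref{eq:stab} therefore has no
analogue with a threshold. The same happens in exterior
tomography~\cite{Natterer}.

\section{Details on the Ideal Detector}
\label{app:ideal}

The scaling argument follows the usual treatment of densities with a singular
edge~\cite{IH}. For the point source let $c=\hat q\cdot\hat z$. By
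eq.~\eqref{eq:rate} the event density is proportional to $\epsilon(E)WE^2/v$,
evaluated at $E=m_ev/(c-v)$. We have
$W\ge\langle(|g_L|-|g_R|)^2\rangle>0$ for neutrinos, because
$m_eT/E^2\le2(1-T/E)$ and $|g_L|>|g_R|$. With $c_Q=v(1+m_e/Q)$ we also have
$Q-E=m_ev\,(c-c_Q)/[(c_Q-v)(c-v)]$. Hence the normalised density is
\begin{equation}
p_0(T,c)=(c-c_Q)^\alpha\,H(T,c)\quad\text{for }c>c_Q\;,
\end{equation}
and zero otherwise. The factor $H$ is bounded above and away from zero, and its
first two $c$-derivatives are bounded, uniformly above threshold.

The density $p_1$ of the ring is the average of $p_0(T,c+w)$ over the ring,
where $w=\hat q\cdot(\hat n-\hat z)$. It satisfies $|w|\le s$ and
$\langle w\rangle=-c\,s^2/2$.

Put $\delta=c-c_Q$. For $\delta>2s$, Taylor's theorem gives
$|p_1-p_0|=O(s^2\delta^{\alpha-2})$. Therefore
$(\sqrt{p_1}-\sqrt{p_0})^2\le(p_1-p_0)^2/p_0=O(s^4\delta^{\alpha-4})$. For
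$-s\le\delta\le2s$ both densities are $O(s^\alpha)$, and for $\delta<-s$ both
vanish. For $\alpha\ne3$ it follows that
\begin{equation}
\mathcal H^2\equiv\int(\sqrt{p_1}-\sqrt{p_0})^2
=O\Big(s^{\alpha+1}+s^4\!\int_{2s}^1\dd\delta\,\delta^{\alpha-4}\Big)
=O\big(s^{\min(\alpha+1,4)}\big)\;.
\end{equation}
Two Poisson experiments with mean $N$ have Hellinger affinity
$e^{-N\mathcal H^2/2}$. The probability of any outcome of a test then differs
between them by at most $(1-e^{-N\mathcal H^2})^{1/2}$. A difference of $0.45$
requires $N\mathcal H^2>0.22$, which gives the lower bounds in
eq.~\eqref{eq:ideal}.

For the upper bounds, note that the mean of $c$ for the ring is smaller than
for the point by $\langle\cos\theta_\text{sc}\rangle s^2/2\ge
v_\text{thr}s^2/2$. The variance is at most one, so Chebyshev's inequality
gives $N_*=O(s^{-4})$.

For $\alpha<3$, fix an interval of $T$ on which $\theta_Q=\arccos c_Q$ stays
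away from zero. Consider electrons with polar angle between $\theta_Q$ and
$\theta_Q+s/4$. A point source produces none. For the third of the ring whose
azimuth is within $\pi/3$ of that of $\hat q$, we have
\begin{equation}
\hat q\cdot\hat n\ge c_Q+\tfrac14\,s\sin\theta_Q-O(s^2)\;.
\end{equation}
So $p_1$ is at least a constant times $s^\alpha$ on a region of measure
proportional to $s$. Rejecting the point source on the first such event gives
$N_*=O(s^{-\alpha-1})$.

\section{Details on the Resolution Limit}
\label{app:bound}

\subsection{Removing the Kinematics}

At fixed $E$ and $T$, the scattering turns a direction by the angle
$\arccos(v/u)$ at a random azimuth. This operation and the smearing in
eq.~\eqref{eq:vmf} are both diagonal in spherical harmonics, so they commute.
We may thus imagine that the neutrino direction is smeared first.

Consider an auxiliary experiment which records, for each accepted signal event,
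$E$, $T$, the width of the smearing and the smeared neutrino direction. The
real data, including backgrounds, can be generated from this record by random
steps which do not depend on the picture. Every test on the real data is
therefore also a test in the auxiliary experiment, and it suffices to bound the
latter.

Let $p_0$ and $p_1$ be its event densities, and let
$\chi^2=\int(p_1-p_0)^2/p_0$. For Poisson data with mean $N$, the likelihood
ratio $L$ has mean $1$ and variance $e^{N\chi^2}-1$ under the first picture.
Let $\varphi\in[0,1]$ be the probability of rejection given the data. Then
$\langle\varphi\rangle_1-\langle\varphi\rangle_0=\text{Cov}_0(\varphi,L)$, and
the Cauchy--Schwarz inequality gives
\begin{equation}
0.45^2\le0.05\cdot0.95\,\big(e^{N_*\chi^2}-1\big)
\quad\Rightarrow\quad N_*\chi^2\ge\ln\frac{100}{19}>1.66\;.
\label{eq:test}
\end{equation}
The distribution of $E$, $T$ and the width is the same for both pictures. So
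$\chi^2$ is an average of the divergences between the two smeared pictures at
fixed width. Our bound on these will increase with $\beta$, so we may use the
smallest width throughout.

\subsection{The Divergence of Two Smeared Pictures}

Let $\lambda_0$ and $\lambda_1$ be the normalised pictures. Now
$p_k(\hat q)=\int\dd\lambda_k(\hat n)\,D_\beta(\hat q\cdot\hat n)$, and we
write $p_z(\hat q)=D_\beta(\hat q\cdot\hat z)$. Axial symmetry implies
$\langle\hat n-\hat z\rangle_0=-\hat z\,s_0^2/2$. By Jensen's inequality,
\begin{equation}
p_0=p_z\,\big\langle e^{\beta\hat q\cdot(\hat n-\hat z)}\big\rangle_0
\ge e^{-\beta s_0^2/2}\,p_z\;.
\label{eq:jensen}
\end{equation}
Next put $t=(\hat n-\hat z)\cdot(\hat n'-\hat z)$, so that
$|\hat n+\hat n'-\hat z|^2=1+2t$. Then
\begin{equation}
\int\dd\Omega_q\,
\frac{D_\beta(\hat q\cdot\hat n)\,D_\beta(\hat q\cdot\hat n')}{p_z(\hat q)}
=\frac{i_0(\beta\sqrt{1+2t})}{i_0(\beta)}
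=\sum_{j\ge0}d_j\,\frac{(\beta t)^j}{j!}\;.
\end{equation}
The last step is the Taylor series of an entire function of $t$, computed with
$i_j(r)=r^j(r^{-1}\partial_r)^j\,i_0(r)$.

We integrate in both $\hat n$ and $\hat n'$ with $\mu=\lambda_1-\lambda_0$. The
double integral of $t^j$ is the squared norm of the tensor
$\int\dd\mu\,(\hat n-\hat z)^{\otimes j}$, so it is non-negative. We may
therefore replace each $d_j$ by one. With eq.~\eqref{eq:jensen} we obtain
\begin{equation}
\chi^2\le e^{\beta s_0^2/2}\iint\dd\mu(\hat n)\,\dd\mu(\hat n')\,e^{\beta t}\;.
\end{equation}
In polar coordinates $t=\sin\theta\sin\theta'\cos(\phi-\phi')+yy'/4$. The
azimuthal average of $e^{\beta t}$ is
\begin{equation}
I_0(\beta\sin\theta\sin\theta')\,e^{\beta yy'/4}
=\sum_{i,j\ge0}\frac{\beta^{2i+j}}{4^{i+j}(i!)^2j!}\,
(\sin^{2i}\!\theta\;y^j)\,(\sin^{2i}\!\theta'\,y'^{\,j})\;.
\end{equation}
Since $\sin^2\theta=y-y^2/4$, this and eq.~\eqref{eq:test} prove
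eq.~\eqref{eq:master}.

For the two consequences we group the terms by $n=i+j$. The term $n=0$
vanishes. By the binomial theorem, the coefficients at fixed $n$ add up to at
most $\gamma^n/n!$.

For $n\ge1$ both averages in eq.~\eqref{eq:master} lie in
$[0,s^2y_\text{max}^{n-1}]$, which also bounds their difference. The sum is
then at most $\gamma s^4e^{\gamma y_\text{max}^2}$, and
eq.~\eqref{eq:size} follows.

Now let the moments below order $k$ agree. For $n<k$ we expand $(1-y/4)^i$.
Only powers $y^r$ with $r\ge k$ survive, so the difference is at most
$(5/4)^iy_\text{max}^k$ in modulus. Its square is at most
$2^ny_\text{max}^{2k}$. For $n\ge k$ the difference is at most
$y_\text{max}^n$, and these terms add up to at most
$\gamma^ky_\text{max}^{2k}\,e^{\gamma y_\text{max}^2}/k!$. This gives
eq.~\eqref{eq:shape}.

\subsection{The Mean Cosine}
\label{app:mean}

Let $X=\hat q_d\cdot\hat z$ and $c=\cos\theta_\text{sc}$. The Legendre moments
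of successive smearings multiply, so
\begin{equation}
\langle X\rangle=d_1\langle c\rangle\,(1-s^2/2)\;.
\end{equation}
Up to terms of order $e^{-2\beta}<10^{-7}$ we have $d_1=1-\sigma^2$ and
$d_2=1-3\sigma^2+3\sigma^4$. For a point source and fixed $c$, the mean of
$X^2$ is $\frac13+\frac23d_2P_2(c)$. Therefore
\begin{equation}
\text{Var}\,X=\sigma^4+(\sigma^2-2\sigma^4)\langle1-c^2\rangle
+d_1^2\,\text{Var}\,c\;.
\end{equation}
Every event has $v_\text{thr}\le c\le1$. Hence
$\langle1-c^2\rangle\le0.2261$ and
$\text{Var}\,c\le(1-v_\text{thr})^2/4\le0.00362$. With $\sigma^2=0.12185$ we
get $\text{Var}\,X\le0.0385$ and $d_1\langle c\rangle\ge0.7725$, whatever the
spectrum.

As $s\to0$ the required $N$ is large and the central limit theorem applies. The
one-sided test on the sample mean reaches $50\%$ power at the $5\%$ level when
$d_1\langle c\rangle s^2/2=1.645\sqrt{\text{Var}\,X/N}$. This gives
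\begin{equation}
N=\frac{4\cdot1.645^2\;\text{Var}\,X}{d_1^2\langle c\rangle^2\,s^4}
<\frac{0.70}{s^4}\;,
\end{equation}
which is the upper bound in eq.~\eqref{eq:two}.

\end{document}
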